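\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathop{\mathbf{E}}\nolimits}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}\nolimits}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cork}{\operatorname{cork}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Accept}{\textnormal{\textsf{Accept}}}
\newcommand{\Bases}{\textnormal{\textsf{Bases}}}
\newcommand{\Corank}{\textnormal{\textsf{Corank}}}
\newcommand{\Reliability}{\textnormal{\textsf{Reliability}}}
\newcommand{\Matching}{\textnormal{\textsf{MatchingSize}}}

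\title{Derandomising Markov chain Monte Carlo implies circuit lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bases-exchange walk approximates the number of bases of any matroid in randomised polynomial time. We show that this algorithm cannot be derandomised without derandomising a whole complexity class. Suppose that the number of bases of a binary matrix with $n$ columns, each containing at most three ones, can be approximated in deterministic polynomial time, even within a factor $2^{n^{1-\delta}}$. Then $\mathbf{BPNC}^1\subseteq\mathbf{P}$, symbolic determinants over $\F_2$ can be tested for being zero in deterministic polynomial time, and $\mathbf{NP}$ does not have formulas of any fixed polynomial size. We prove similar results over every finite field, over the rationals, and for counting the perfectly matchable vertex sets of a bipartite graph. Earlier obstacles to deterministic approximation of the number of bases were confined to the oracle model.
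\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which randomised algorithms can be derandomised with the methods we have? For polynomial identity testing there is a well-known warning: a deterministic algorithm would prove new circuit lower bounds \cite{KI04}. The Markov chain Monte Carlo (MCMC) method is another main source of problems that we can solve only with randomness. It approximates the volume of a convex body \cite{DFK91}, the ferromagnetic Ising partition function \cite{JS93}, the permanent \cite{JSV04}, and the number of bases of a matroid \cite{ALOV19}. For volumes and bases, efficient deterministic algorithms are impossible when the input is hidden behind an oracle \cite{BF87,ABF94}. These lower bounds say nothing about an input that is written down, such as a graph or a matrix.

On such inputs, deterministic algorithms have had a long run of successes. Correlation decay \cite{Wei06}, polynomial interpolation \cite{Bar16} and linear programming \cite{Moi19} each give deterministic fully polynomial-time approximation schemes (FPTASes) for $\#\mathbf{P}$-hard problems. Feng, Guo, Wang, Wang and Yin \cite{FGWWY23} proposed to derandomise the Markov chains themselves. For certain rapidly mixing chains they sample one coordinate of the stationary state with logarithmically many random choices, which can then be enumerated. They set the derandomisation of general MCMC algorithms as the goal. Later work obtained FPTASes from coupling independence \cite{CFGZZ25} and on graphs of unbounded degree \cite{YZ26}. One may hope that these results lead to a general theorem, at least for self-reducible problems whose chains mix in optimal time.

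Matroid bases are the natural test of this hope. The problem is self-reducible, and on a matroid of rank $r$ the bases-exchange walk mixes in $O(r\log r)$ steps \cite{CGM19,ALOVV21}. Yet the deterministic algorithm of Anari, Oveis Gharan and Vinzant \cite{AOV18} achieves only a factor $2^{O(r)}$.

In this paper we explain this gap. An FPTAS for the bases of a binary matrix would derandomise every algorithm of logarithmic depth, and would therefore prove circuit lower bounds that have long been out of reach. The same is then true of any general method for derandomising MCMC.

\subsection{Our contributions}

We reduce the basic problem of derandomisation to approximate counting. In this problem, which we call $\Accept$, we are given a Boolean function $f$ and $\eps>0$, and must estimate $\Pr_x[f(x)=1]$ within $\pm\eps$, where $x$ is uniform. The function is given either by a Boolean formula or by a \emph{span program}, a linear-algebraic model that simulates formulas and can decide whether a linear system is solvable (Section~\ref{sec:programs}). Throughout, a \emph{reduction} is a deterministic Turing reduction that runs in time polynomial in the input length and $1/\eps$.

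\subsubsection{Copying a random bit}

It may seem that a matroid cannot simulate a formula. A formula reads each variable many times, whereas an element of a matroid is used once and changes the rank by at most one.

We therefore store a bit in a large block of elements. Select elements of the block independently, $k$ of them in expectation, and let the bit record whether at least $k$ were selected. Place the elements in general position in a space of dimension $k$, together with $s$ distinguished vectors. If somewhat more than $k$ elements are selected, they span all the distinguished vectors. If somewhat fewer than $k-s$ are selected, they create no relation among them. The number selected fluctuates by about $\sqrt{k}$, so for $k\gg s^2$ the intermediate case is rare. We obtain $s$ copies of one nearly unbiased bit.

The formula is evaluated by the rank function, so its intermediate values are never counted and do not bias the input bits. Further elements in general position then turn the rank of a random set into a number of bases.

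\subsubsection{Counting bases of a matrix}

A \emph{basis} of a matrix is a maximal linearly independent set of columns.

\begin{theorem}\label{thm:linear}
Fix $\delta\in(0,1)$ and a field $\F$ that is finite or equal to $\Q$. The problem $\Accept$ for span programs over $\F$, and in particular for formulas, reduces to the following task. Given a matrix over $\F$ with $n$ columns and at most three non-zero entries in each column, approximate its number of bases within a factor $2^{n^{1-\delta}}$. The same holds for the number of linearly independent sets of columns.
\end{theorem}

There is little room in either parameter. A factor $2^{O(n)}$ is trivial. Over $\F_2$, a matrix with at most two ones in each column represents a graph, and its bases are counted exactly by the matrix-tree theorem. Table~\ref{tab:bases} gives a comparison with earlier work.

\begin{table}[htbp]
\centering\small
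\begin{tabular}{|l|l|l|l|}
\hline
Counting bases & Reference & Input & Factor\\
\hline\hline
Randomised algorithm & \cite{ALOV19} & any matroid & $1+\eps$\\
\hline
Deterministic algorithms & matrix-tree theorem & binary, two ones per column & exact\\
 & \cite{AOV18} & any matroid & $2^{O(r)}$\\
\hline
Deterministic query bound & \cite{ABF94} & independence oracle & $2^{\Omega(n/\log^2 n)}$\\
\hline
Hard for $\Accept$ & Theorem~\ref{thm:linear} & binary, three ones per column & $2^{n^{1-\delta}}$\\
 & Theorem~\ref{thm:transversal} & bipartite graph & $2^{n^{1-\delta}}$\\
\hline
\end{tabular}
\medskip
\caption{Algorithms and barriers for matroids of rank $r$ on $n$ elements}
\label{tab:bases}
\end{table}

\subsubsection{Counting matchable sets}

The barrier also appears in a problem about graphs, namely counting the bases of a transversal matroid.

\begin{theorem}\label{thm:transversal}
Fix $\delta\in(0,1)$. The problem $\Accept$ for formulas reduces to the following task. Given a bipartite graph with $n$ left vertices, approximate within a factor $2^{n^{1-\delta}}$ the number of sets of left vertices that can be perfectly matched to the right side.
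\end{theorem}

\subsubsection{Consequences}

Let $\mathbf{BPNC}^1$ and $\mathbf{BPNC}$ be the classes of problems decided with bounded error by uniform randomised circuits of polynomial size and fan-in two, with logarithmic and polylogarithmic depth respectively. \emph{Edmonds' problem} \cite{Edm67} asks whether $\det(A_0+\sum_i y_iA_i)$ is the zero polynomial, for given square matrices $A_i$.

\begin{corollary}\label{cor:main}
Suppose that one of the tasks in Theorems~\ref{thm:linear} and~\ref{thm:transversal} has a deterministic polynomial-time algorithm. Then:
\begin{enumerate}
\item $\mathbf{BPNC}^1\subseteq\mathbf{P}$, and $\mathbf{BPNC}$ is contained in deterministic quasi-polynomial time;
\item for every $k$, some language in $\mathbf{NP}$ has no formulas of size $n^k$, and some language in nondeterministic quasi-polynomial time has no formulas of polynomial size;
\item in the case of Theorem~\ref{thm:linear}, Edmonds' problem over $\F$ is in $\mathbf{P}$.
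\end{enumerate}
The second halves of \textup{(1)} and \textup{(2)} already follow from a quasi-polynomial-time algorithm.
\end{corollary}

To our knowledge all these conclusions are open. Corollary~\ref{cor:main} does not suggest that no FPTAS exists, since one does exist under strong enough circuit lower bounds \cite{IW97}. It shows that some lower bounds are also necessary.

\subsection{Connection and comparisons with marginal samplers}

The method of \cite{FGWWY23} rests on samplers that draw one coordinate, within total variation distance $\gamma$, in polynomial time and with $O(\log(n/\gamma))$ random bits. Such a sampler for a uniform basis of a binary matrix would give an FPTAS: estimate the marginal of a column, delete or contract it according to the likelier outcome, and repeat. Constructing it would thus prove every statement in Corollary~\ref{cor:main}.

Among the difficulties identified in \cite{FGWWY23} are the lack of a marginal lower bound and a mixing time well above $n\log n$. Neither is responsible here. The bases-exchange walk has optimal mixing time. The independent sets of a matroid are the independent sets of the hypergraph of its circuits, so they have the marginal lower bound used in that paper. What they lack is locality, since deciding whether one element can be added may involve all the others.

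\subsection{Other related work}

Our results are modelled on the theorem of Kabanets and Impagliazzo \cite{KI04}. We are not aware of an earlier result of this kind for a standard combinatorial counting problem solved by MCMC. Exact counting of bases is $\#\mathbf{P}$-hard already for transversal matroids \cite{CPV95}, but this does not distinguish deterministic from randomised approximation.

We use several classical tools. Span programs are due to Karchmer and Wigderson \cite{KW93}. We remove negations with Berkowitz's slice functions \cite{Ber82}, and obtain vectors in general position from the small-bias spaces of \cite{AGHP92}. A single block is a ramp secret-sharing scheme \cite{BM84}. We use the fact that a random coalition rarely lands on the ramp. The gates in Section~\ref{sec:transversal} are in the spirit of the simulation of monotone circuits by flows \cite{GSS82}. Parallel and series extensions \cite{JVW90} and powering \cite{SJ89} are standard in counting reductions.

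\section{Preliminaries}

Throughout, $\F$ is a fixed finite field with $q$ elements or $\F=\Q$. In the latter case we read $q^{-c}$ as $1$ for $c=0$ and as $0$ for $c\ge1$. Error parameters lie in $(0,1)$, and the constants hidden in $O(\cdot)$ in error terms are absolute.

\subsection{Matroids}

We refer to \cite{Oxl11} for background. Write $b(M)$ for the number of bases of a matroid $M$. The problem $\Bases$ asks for $b(M)$ within a factor $1\pm\eps$. We identify a matrix with the matroid of its columns. The \emph{transversal matroid} of a bipartite graph has the left vertices as elements, and a set is independent if some matching covers it.

\begin{lemma}\label{lem:power}
For matrices with at most three non-zero entries per column, and for transversal matroids, $\Bases$ reduces to approximating the number of bases within a factor $2^{n^{1-\delta}}$ in the same class. The same holds for counting independent sets.
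\end{lemma}

\begin{proof}
Both classes are closed under direct sums, and both counts are multiplicative. Query the sum of $t=\lceil(2n/\eps)^{1/\delta}\rceil$ copies and take a $t$-th root. The factor becomes $2^{n^{1-\delta}t^{-\delta}}\le2^{\eps/2}$.
\end{proof}

The next lemma lets us force elements into a basis with polynomially large weights.

\begin{lemma}\label{lem:force}
Let $C$ be an independent set in a matroid with $n$ elements, and let $b_j$ be the number of bases that miss exactly $j$ elements of $C$. If $W\ge2n^2/\eps$, then
\[
b_0\le\sum_{j\ge0}b_jW^{-j}\le(1+\eps)b_0 .
\]
\end{lemma}

\begin{proof}
Given a basis $B$ with $|C\setminus B|=j$, extend $C$ to a basis $B'\subseteq B\cup C$. Then $|B'\setminus B|=|B\setminus B'|=j$, and $B$ is determined by $B'$ and these two sets. Hence $b_j\le n^{2j}b_0$, and we sum a geometric series.
\end{proof}

\subsection{Formulas and span programs}\label{sec:programs}

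A \emph{formula} is a tree of binary AND and OR gates with literals at the leaves. In a \emph{threshold formula}, a gate $g$ has any number of children and an integer threshold $\theta_g\ge0$, given in unary. It is true when at least $\theta_g$ of its children are true.

A \emph{span program} over $\F$ consists of a target $t\in\F^d$ and a list of vectors in $\F^d$, each labelled by a literal or by the constant $1$. On input $x$, the vectors whose labels are true are \emph{active}. The program accepts if $t$ is in their span. A formula or program is \emph{monotone} if it has no negated variables.

The following facts are standard \cite{KW93}.

\begin{lemma}\label{lem:compose}
In polynomial time one can do each of the following:
\begin{enumerate}
\item construct a monotone span program for $T_\theta(x)=\mathbf{1}[x_1+\dots+x_m\ge\theta]$;
\item substitute span programs for the variables of a monotone span program, obtaining a span program that is monotone if the substituted ones are;
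\item convert a formula into a span program.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\theta=0$ take the target $0$. Otherwise choose distinct non-zero $\alpha_1,\dots,\alpha_m$ in a smallest extension $\K$ of $\F$ that is large enough. Put $a(\alpha)=(1,\alpha,\dots,\alpha^{\theta-1})\in\K^\theta$. By the Vandermonde determinant, $a(0)$ is in the $\K$-span of $\{a(\alpha_i):x_i=1\}$ exactly when $T_\theta(x)=1$. View $\K^\theta$ as a space over $\F$, and label $\beta a(\alpha_i)$ by $x_i$ for each $\beta$ in a basis of $\K$ over $\F$.

(2) For each vector $u$ labelled by a variable $y$, add a copy of the program for $y$ in fresh coordinates, with target $\tau$. Replace $u$ by $u-\tau$, labelled by $1$. In a linear combination whose fresh coordinates vanish, $u-\tau$ can have a non-zero coefficient exactly when the copy accepts.

(3) AND and OR have programs with one vector per input: take $u_1,u_2$ independent with target $u_1+u_2$, or take both equal to the target. Repeated use of (2) gives a program with linearly many vectors.
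\end{proof}

\begin{lemma}\label{lem:monotone}
$\Accept$ for span programs reduces to $\Accept$ for monotone span programs. $\Accept$ for formulas reduces to $\Accept$ for monotone threshold formulas.
\end{lemma}

\begin{proof}
We follow \cite{Ber82}. Let $f$ have $\ell$ variables. For $0\le j\le\ell$, obtain $h_j$ by replacing each literal $\neg x_i$ by $T_j$ applied to the variables other than $x_i$. On inputs with exactly $j$ ones, $h_j=f$. Thus the monotone functions $f_j=(h_j\wedge T_j)\vee T_{j+1}$ satisfy
\[
f=\sum_{j=0}^{\ell}(f_j-T_{j+1}).
\]
Each $f_j$ has a representation of the required kind and of polynomial size, by Lemma~\ref{lem:compose} in the case of span programs. The expectation of $T_{j+1}$ is a binomial tail, so it suffices to estimate each $\Ex f_j$ within $\eps/(\ell+1)$.
\end{proof}

\subsection{Vectors in general position}

Over a small field, a long list of vectors cannot be in general position. It is enough for us that random subsets of the list behave like random matrices.

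\begin{definition}
A list $\Gamma$ of $N\ge1/\eta$ vectors in $\F^k$ is \emph{$\eta$-generic} if every subspace $U$ of codimension $c$ satisfies $|\Pr_{v\in\Gamma}[v\in U]-q^{-c}|\le\eta$.
\end{definition}

The image of an $\eta$-generic list under a surjective linear map is again $\eta$-generic, because taking preimages preserves codimension.

\begin{lemma}\label{lem:generic}
An $\eta$-generic list in $\F^k$ can be constructed in time polynomial in $k/\eta$.
\end{lemma}

\begin{proof}
Over $\Q$, take $(1,a,\dots,a^{k-1})$ for $1\le a\le\lceil k/\eta\rceil$. A proper subspace contains fewer than $k$ of these vectors.

Over a finite field we use the construction of \cite{AGHP92}. Take an extension $\K$ with $k/\eta\le|\K|\le qk/\eta$, and list the vectors $v=(\operatorname{Tr}(\beta\alpha^i))_{0\le i<k}$ for $\alpha,\beta\in\K$, where $\operatorname{Tr}$ is the trace to $\F$. Let $\chi$ be a non-trivial additive character of $\F$. For $w\in\F^k\setminus\{0\}$, averaging over $\beta$ gives
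\[
\Ex\chi(\langle w,v\rangle)=\Pr_\alpha\Big[\sum_iw_i\alpha^i=0\Big]\in[0,\eta].
\]
Now use $\Pr[v\in U]=q^{-c}\sum_{w\in U^\perp}\Ex\chi(\langle w,v\rangle)$.
\end{proof}

For integers $k,m\ge0$ define
\[
\pi(k,m)=\prod_{i=|k-m|+1}^{\max(k,m)}(1-q^{-i}).
\]
Over a finite field this is the probability that a uniform $k\times m$ matrix has rank $\min(k,m)$. In all cases,
\begin{equation}\label{eq:pi}
\pi(k,m)\ge\max\big\{1/4,\ 1-2^{-|k-m|}\big\}.
\end{equation}

\begin{lemma}\label{lem:rank}
Let $\Gamma$ be an $\eta$-generic list in $\F^k$. The vectors in a uniformly random set of $m$ positions of $\Gamma$ have rank $\min(k,m)$ with probability $\pi(k,m)\pm m^2\eta$.
\end{lemma}

\begin{proof}
Drawing the positions with replacement changes any probability by at most $\binom m2/N\le\binom m2\eta$. Reveal the vectors one at a time. When the current rank is $j$, the next vector fails to raise it with probability $q^{-(k-j)}\pm\eta$. So, except with probability $m\eta$, the rank can be coupled with the chain whose failure probability is exactly $q^{-(k-j)}$. That chain reaches $\min(k,m)$ with probability $\pi(k,m)$. Finally, $\binom m2+m\le m^2$.
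\end{proof}

\section{From deterministic counting to derandomisation}

In this section we derive Corollary~\ref{cor:main} from the two theorems. We need the following result of Murray and Williams, specialised to formulas. The \emph{gap problem} is to distinguish unsatisfiable formulas from those that accept at least a quarter of their inputs.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{MW18}}]\label{thm:MW}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item If the gap problem for formulas with $\ell$ variables and size $2^{\alpha\ell}$ can be solved in time $O(2^{(1-\alpha)\ell})$, then for every $k$ some language in $\mathbf{NP}$ has no formulas of size $n^k$.
\item If it can be solved for size $2^{\ell^\alpha}$ in time $O(2^{\ell-\ell^\alpha})$, then some language in nondeterministic quasi-polynomial time has no formulas of polynomial size.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
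By Theorem~\ref{thm:linear} or~\ref{thm:transversal}, we can solve $\Accept$ for formulas with $\eps=1/10$ in polynomial time, or in quasi-polynomial time under the weaker hypothesis. Once its input is fixed, a randomised circuit of depth $d$ unfolds into a formula of size $2^{O(d)}$ in its random bits. This proves (1). Theorem~\ref{thm:MW}, with $\alpha$ small enough, gives (2).

For (3), let $A(y)=A_0+\sum_iy_iA_i$ be an $s\times s$ matrix and put $h=\lceil\log_2(4s)\rceil$. If $\F$ is finite, let $\omega_1,\dots,\omega_h$ be a basis of an extension $\K$ of degree $h$. If $\F=\Q$, let $\K=\Q$ and $\omega_j=2^{j-1}$. Substitute $y_i=\sum_jx_{ij}\omega_j$ with uniform bits $x_{ij}$. Viewing $\K^s$ as a space over $\F$ gives a square matrix $B(x)$ over $\F$ whose entries are affine in $x$. Let $w$ be a uniform $0/1$ vector.

If $\det A(y)\not\equiv0$, then $B(x)$ is invertible with probability at least $3/4$ by the Schwartz--Zippel lemma, and then $w$ is in its image. Otherwise $B(x)$ is always singular, and $w$ is in its image with probability at most $1/2$.

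It remains to express this event by a span program. Let $\xi=(x,w)$, and write the augmented matrix $(-w\mid B(x))$ as $C_0+\sum_j\xi_jC_j$. Consider the following system in unknown vectors $z$ and $z^{(j)}$, where $z_0$ is the first coordinate of $z$:
\[
z_0=1,\qquad C_0z+\sum_jC_jz^{(j)}=0,\qquad
z^{(j)}=z\ \text{ if }\xi_j=1,\qquad z^{(j)}=0\ \text{ if }\xi_j=0 .
\]
It is solvable exactly when $w$ is in the image of $B(x)$. Each equation has fixed coefficients, and is either always present or switched on by a literal. The system is unsolvable exactly when the equation $0=1$ is in the span of those present. This is a span program, and $\Accept$ with $\eps=1/10$ separates the two cases.
\end{proof}

\section{Bases of a matrix}\label{sec:linear}

In this section we prove Theorem~\ref{thm:linear}. We pass through two problems about random sets of columns. Their input is a matrix $A$ over $\F$ with $d$ rows, and a rational probability $p_e\in(0,1)$ for each column $e$, with numerator and denominator in unary. Let $S$ contain each column $e$ independently with probability $p_e$, and define
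\[
\cork_A(S)=d-\dim\spn(S),\qquad \Rel(A)=\Pr[\cork_A(S)=0].
\]
The problem $\Corank$ asks for $\Ex\cork_A(S)$ within $\pm\eps$. The problem $\Reliability$ asks for $\Rel(A)$ within $\pm\eps$.

\begin{lemma}\label{lem:copy}
$\Accept$ for monotone span programs reduces to $\Corank$.
\end{lemma}

\begin{lemma}\label{lem:corank}
$\Corank$ reduces to $\Reliability$.
\end{lemma}

\begin{lemma}\label{lem:rel}
$\Reliability$ reduces to $\Bases$ for matrices over $\F$.
\end{lemma}

\begin{lemma}\label{lem:sparse}
$\Bases$ for matrices over $\F$ reduces to $\Bases$ for matrices with at most three non-zero entries per column.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For bases, compose Lemma~\ref{lem:monotone}, the four lemmas above, and Lemma~\ref{lem:power}. Formulas are covered by Lemma~\ref{lem:compose}(3).

For independent sets, insert one more step before Lemma~\ref{lem:power}. A matrix $A$ of rank $r$ has at most $r^jb(A)$ independent sets of size $r-j$. Replace every column by $W\ge2r/\eps$ copies. The number of independent sets becomes $\sum_IW^{|I|}$, summed over the independent sets $I$ of $A$. This lies between $W^rb(A)$ and $(1+\eps)W^rb(A)$.
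\end{proof}

\begin{remark}\label{rem:complete}
$\Reliability$ also reduces to $\Accept$ for span programs. The event $\cork_A(S)=0$ says that each of the $d$ unit vectors is spanned. Each event $e\in S$ can be simulated to sufficient accuracy by a formula comparing a uniform binary number with $p_e$. Lemma~\ref{lem:compose} combines these into one program. Hence $\Accept$ for span programs, $\Corank$ and $\Reliability$ are equivalent. The last is the problem of estimating the probability that a given linear code can be decoded after random erasures.
\end{remark}

\subsection{Copying random bits}

\begin{proof}[Proof of Lemma~\ref{lem:copy}]
Let the program compute $f(x_1,\dots,x_\ell)$. Passing to the quotient by the vectors labelled $1$, we may assume that there are none. Let $t\in\F^d$ be the target. If $t=0$ then $f\equiv1$, so assume $t\ne0$. After padding with zero vectors, each variable labels exactly $s$ vectors. Let $U_i:\F^s\to\F^d$ be the matrix of those labelled $x_i$. Thus
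\begin{equation}\label{eq:program}
f(x)=1\iff t\in\sum_{i:\,x_i=1}\operatorname{im}U_i .
\end{equation}
Let $k\ge2s^4$ be an integer to be chosen, and let $\eta=k^{-3}$.

\begin{tcolorbox}[colback=white,sharp corners]
\begin{center}\textbf{\emph{The matrix $A$}}\end{center}
\begin{itemize}
\item Take an $\eta$-generic list $\Gamma$ in $\F^k$, of length $N$. Split each $v\in\Gamma$ as $(v',v'')\in\F^s\oplus\F^{k-s}$.
\item The columns lie in $\F^d\oplus V_1\oplus\dots\oplus V_\ell$, where each $V_i$ is a copy of $\F^{k-s}$.
\item Block $i$ has one column for each $v\in\Gamma$. This column is $U_iv'$ in $\F^d$, is $v''$ in $V_i$, and is zero elsewhere.
\item Every column has probability $k/N$.
\end{itemize}
\end{tcolorbox}

Let $K_i$ be the number of columns selected from block $i$, and put $x_i=\mathbf{1}[K_i\ge k]$. Call block $i$ \emph{good} if one of the following holds:
\begin{itemize}
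\item $x_i=1$, and the selected vectors $v$ span $\F^k$;
\item $x_i=0$, and the parts $v''$ of the selected vectors are linearly independent.
\end{itemize}
We claim that if all blocks are good, then
\begin{equation}\label{eq:intersection}
\spn(S)\cap\F^d=\sum_{i:\,x_i=1}\operatorname{im}U_i .
\end{equation}
Indeed, if $x_i=1$, then every vector $(u,0)\in\F^s\oplus\F^{k-s}$ is a combination of the selected $v$. The same combination of columns equals $U_iu$. Conversely, a combination of selected columns that lies in $\F^d$ has zero component in each $V_i$. If $x_i=0$, this forces all its coefficients in block $i$ to vanish. If $x_i=1$, the block contributes an element of $\operatorname{im}U_i$. This proves \eqref{eq:intersection}.

Next we bound the probability that a block is not good. The variable $K_i$ is binomial with mean $k$, and its variance is between $k/2$ and $k$ because $N\ge k^3\ge2k$. Put $L=\lceil k^{1/4}\rceil\ge s$. The Berry--Esseen theorem and Chebyshev's inequality give
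\[
\Pr[x_i=1]=\tfrac12+O(k^{-1/2}),\qquad
\Pr[|K_i-k|\le2L]=O(k^{-1/4}),\qquad
\Pr[K_i>2k]\le\tfrac1k .
\]
Given $K_i$, the selected positions form a uniformly random set of that size. If $k+2L<K_i\le2k$, apply Lemma~\ref{lem:rank} to $\Gamma$. If $K_i<k-2L$, apply it to the projection of $\Gamma$ onto $\F^{k-s}$, noting that $k-s-K_i\ge L$. In both cases \eqref{eq:pi} shows that the block is good with probability at least $1-2^{-L}-4k^2\eta$. So it fails to be good with probability $O(k^{-1/4})$.

The bits $x_i$ are independent, so their joint law is within $O(\ell k^{-1/2})$ of uniform in total variation. By \eqref{eq:program} and \eqref{eq:intersection},
\[
\Pr[t\in\spn(S)]=\Pr_x[f(x)=1]+O(\ell k^{-1/4}).
\]
A polynomially large $k$ makes the error at most $\eps/3$.

Finally, let $A'$ be the image of $A$ in the quotient of the whole space by the line through $t$. Then $\cork_A(S)-\cork_{A'}(S)=\mathbf{1}[t\notin\spn(S)]$. Two calls to $\Corank$, each with error $\eps/3$, complete the reduction.
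\end{proof}

\subsection{From corank to reliability}

The set $S$ constructed above almost never spans the whole space, so its reliability carries no usable information. We add a pool of generic columns that makes up the deficit, and measure how many further dimensions the pool can cover.

\begin{proof}[Proof of Lemma~\ref{lem:corank}]
Let $A$ have $d$ rows. Let $\mu\ge4(d+1)$ be an integer to be chosen, and let $\Gamma$ be a $\mu^{-4}$-generic list in $\F^{d+2\mu}$, of length $N$. For $0\le D\le2\mu$, define a matrix $A_D$ with $d+D$ rows and two kinds of columns:
\begin{itemize}
\item the columns of $A$, padded with zeros, with their given probabilities;
\item the vectors of $\Gamma$, projected onto the first $d+D$ coordinates, each with probability $\mu/N$.
\end{itemize}
Let $S$ be the set of selected columns of the first kind, and put $c=\cork_A(S)$. The number $K$ of selected columns of the second kind is binomial with mean $\mu$, and its law does not depend on $D$. Define
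\[
g(j)=\sum_{m=j}^{2\mu}\Pr[K=m]\,\pi(j,m),\qquad G=\sum_{j\ge0}g(j).
\]
Here $g(j)=0$ for $j>2\mu$, and $G$ can be computed exactly in polynomial time.

Given $S$, the selected columns span $\F^{d+D}$ exactly when those of the second kind span the quotient by $\spn(S)$. This quotient has dimension $D+c$, and the image of $\Gamma$ in it is $\mu^{-4}$-generic. The Chernoff bound gives $\Pr[K\notin[\mu/2,2\mu]]=\mathrm{e}^{-\Omega(\mu)}$. Hence, by Lemma~\ref{lem:rank},
\[
\Rel(A_D)=\Ex g(D+c)+O(\mu^{-2}).
\]
Summing over $D$, we obtain
\[
\sum_{D=0}^{2\mu}\Rel(A_D)=G-\Ex\sum_{j<c}g(j)+O(1/\mu).
\]
For $j<c\le d\le\mu/4$, the same Chernoff bound and \eqref{eq:pi} give $g(j)=1-\mathrm{e}^{-\Omega(\mu)}$. Therefore
\[
\Ex\cork_A(S)=G-\sum_{D=0}^{2\mu}\Rel(A_D)+O(1/\mu).
\]
Choose $\mu=O(d+1/\eps)$ so that the last term is at most $\eps/2$, and estimate each $\Rel(A_D)$ within $\eps/(4\mu+2)$.
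\end{proof}

\subsection{From reliability to bases}

\begin{proof}[Proof of Lemma~\ref{lem:rel}]
Let $A$ have $n$ columns. If they do not span $\F^d$, then $\Rel(A)=0$. Otherwise let $A^*$ be a matrix whose rows form a basis of $\ker A$. It represents the dual matroid, so a set of columns spans in $A$ exactly when its complement is independent in $A^*$. With $\lambda_e=(1-p_e)/p_e$, we have
\[
\Rel(A)=Z\prod_ep_e,\qquad\text{where}\qquad Z=\sum_{I\text{ independent in }A^*}\ \prod_{e\in I}\lambda_e .
\]
It suffices to approximate $Z$ within a factor $1\pm\eps$.

Let $\Lambda$ be the largest denominator of a $p_e$, so that $1/\Lambda\le\lambda_e\le\Lambda$. Let $D\ge2n^2+\Lambda$ be an integer to be chosen. Take a $D^{-3}$-generic list $\Gamma$ in $\F^D$, of length $N\ge D^3$. Form a matrix $B$ with $D$ rows, consisting of $\Gamma$ and of $w_e=\lceil\lambda_eN/D\rceil$ copies of each column $e$ of $A^*$, padded with zeros. The list $\Gamma$ is not contained in a hyperplane, so $B$ has rank $D$.

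A basis of $B$ consists of one copy of each column in an independent set $I$ of $A^*$, together with $D-|I|$ vectors of $\Gamma$ that form a basis of the quotient by $\spn(I)$. By Lemma~\ref{lem:rank},
\begin{equation}\label{eq:bases}
b(B)=\sum_I\Big(\prod_{e\in I}w_e\Big)\binom{N}{D-|I|}\Big(\pi(D-|I|,D-|I|)\pm\frac1D\Big).
\end{equation}
For $j=|I|\le n$, the three factors satisfy
\begin{align*}
\prod_{e\in I}w_e&=\Big(\frac ND\Big)^j\Big(\prod_{e\in I}\lambda_e\Big)\Big(1+O\Big(\frac{n\Lambda D}{N}\Big)\Big),\\
\binom{N}{D-j}&=\binom ND\prod_{i=0}^{j-1}\frac{D-i}{N-D+i+1}
=\binom ND\Big(\frac DN\Big)^j\Big(1+O\Big(\frac{n^2}{D}+\frac{nD}{N}\Big)\Big),\\
\pi(D-j,D-j)&=\pi(D,D)\big(1+O(2^{n-D})\big).
\end{align*}
Every error term is $O(n^2/D)$, and $\pi(D,D)\ge1/4$. Substituting into \eqref{eq:bases} gives
\[
b(B)=\binom ND\,\pi(D,D)\,Z\,\big(1+O(n^2/D)\big).
\]
The first two factors can be computed exactly. Taking $D=O(n^2/\eps+\Lambda)$ large enough and approximating $b(B)$ within $1\pm\eps/4$ completes the reduction.
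\end{proof}

\subsection{Three entries per column}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $A$ be a $d\times n$ matrix with $d\ge1$, and let $u_1,\dots,u_d$ be the unit vectors. For each column $e$, add $d$ fresh coordinates with unit vectors $z_{e,1},\dots,z_{e,d}$, and put $z_{e,0}=0$. Replace column $e$ by $z_{e,d}$, and add the columns
\[
z_{e,j}-z_{e,j-1}-A_{je}u_j\qquad(1\le j\le d).
\]
Let $C$ be the set of all added columns. It is independent, being triangular in the fresh coordinates. The quotient by $\spn(C)$ is $\F^d$, and in it $z_{e,d}$ equals the original column $e$. So the bases of the new matrix that contain $C$ correspond to the bases of $A$.

Now replace each column of $C$ by $W$ copies. In the notation of Lemma~\ref{lem:force}, the number of bases becomes $W^{|C|}\sum_jb_jW^{-j}$, where $b_0=b(A)$. That lemma shows that a polynomially large $W$ suffices.
\end{proof}

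\section{Matchable sets}\label{sec:transversal}

In this section we prove Theorem~\ref{thm:transversal}. For a set $X$ of left vertices in a bipartite graph, let $\nu(X)$ be the size of a largest matching whose left endpoints lie in $X$. In the problem $\Matching$, the left side is split into a set $E$ of \emph{random} vertices and a set $C$ of \emph{fixed} vertices. The task is to estimate $\Ex\nu(S\cup C)$ within $\pm\eps$, where $S$ is a uniformly random subset of $E$.

\begin{lemma}\label{lem:gates}
$\Accept$ for monotone threshold formulas reduces to $\Matching$.
\end{lemma}

\begin{lemma}\label{lem:matching}
$\Matching$ reduces to $\Bases$ for transversal matroids of graphs that have a matching covering the right side.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
Compose Lemmas~\ref{lem:monotone}, \ref{lem:gates}, \ref{lem:matching} and~\ref{lem:power}. Disjoint unions preserve the existence of a matching covering the right side. In graphs with such a matching, the bases are exactly the sets counted in the theorem.
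\end{proof}

\subsection{Evaluating a formula by a matching}

\begin{proof}[Proof of Lemma~\ref{lem:gates}]
Let the formula $f$ have $\ell$ variables and $s$ leaves. We may assume that its root is a gate. Put $k=\lceil(3\ell s/\eps)^2\rceil$.

\begin{tcolorbox}[colback=white,sharp corners]
\begin{center}\textbf{\emph{The bipartite graph}}\end{center}
\begin{itemize}
\item The right side consists of a group of $k$ vertices for each variable and a group of $\theta_g$ vertices for each gate $g$.
\item Each variable has $2k-1$ random left vertices, adjacent to its whole group.
\item Each node of the formula has one fixed left vertex, its \emph{token}. The \emph{lower group} of a gate is its own group, and that of a leaf is the group of its variable. A token is adjacent to its whole lower group and, except at the root, to the whole group of its parent.
\end{itemize}
\end{tcolorbox}

Let $K_i$ be the number of selected random vertices of variable $i$, and put $x_i=\mathbf{1}[K_i\ge k]$. These bits are independent and uniform. Each value of $K_i$ has probability at most $1/\sqrt k$. So, except with probability $\ell s/\sqrt k\le\eps/3$,
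\begin{equation}\label{eq:good}
K_i\ge k\quad\text{or}\quad K_i\le k-s\qquad\text{for every }i.
\end{equation}
Let $\rho$ be the token of the root. We claim that \eqref{eq:good} implies
\begin{equation}\label{eq:root}
\nu(S\cup C)-\nu(S\cup C\setminus\{\rho\})=1-f(x).
\end{equation}
The left side is always $0$ or $1$, so two calls to $\Matching$ with error $\eps/3$ then prove the lemma.

Every left vertex is adjacent to one or two whole groups. Hence the size of a largest matching is the maximum of
\begin{equation}\label{eq:load}
\sum_{\text{groups }R}\min\{|R|,\ \text{number of vertices assigned to }R\}
\end{equation}
over all ways of assigning each present left vertex to one of its groups. Say that a token is \emph{down} if it is assigned to its lower group, and \emph{up} otherwise. If $a\le s$ tokens are assigned to the group of variable $i$, then by \eqref{eq:good} this group contributes
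\[
\min\{k,K_i+a\}=\min\{k,K_i\}+(1-x_i)a .
\]
This is affine in $a$, so the different occurrences of a variable do not interact. Up to a constant, \eqref{eq:load} is a sum of one term per node. A leaf labelled $x_i$ contributes $1-x_i$ if its token is down, and $0$ otherwise. A gate contributes the term of its own group.

For a node $v$, let $m_v(1)$ be the largest possible sum of the terms in its subtree when its token is down. Let $m_v(0)$ be the same quantity when its token is up or absent. We show by induction that $m_v(1)-m_v(0)$ is $0$ if $v$ is true on input $x$, and is $1$ otherwise. This holds at the leaves. Let $g$ be a gate with $\tau$ true children. Moving the token of a child up gains at most one at $g$. It loses nothing in the child's subtree if the child is true, and loses one otherwise. It is therefore optimal to move up exactly the tokens of the true children. For $\beta\in\{0,1\}$ this gives
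\[
m_g(\beta)=\min\{\theta_g,\ \tau+\beta\}+\sum_{v\text{ child of }g}m_v(1).
\]
Thus $m_g(1)-m_g(0)=\mathbf{1}[\tau<\theta_g]$, as required. At the root this is \eqref{eq:root}.
\end{proof}

\subsection{From matching size to matchable sets}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Let the right side have $r$ vertices. For $0\le m\le|E|$ and $1\le t\le\min\{r,m+|C|\}$, let $a(m,t)$ be the number of sets $S\subseteq E$ of size $m$ with $\nu(S\cup C)\ge t$. Then
\[
\Ex\nu(S\cup C)=2^{-|E|}\sum_{m,t}a(m,t)\le r,
\]
so it suffices to approximate each $a(m,t)$ within a factor $1\pm\eps/r$.

Fix $m$ and $t$. Add $r-t$ left vertices adjacent to all the old right vertices, and $m+|C|-t$ right vertices adjacent to all the old left v. Let $C'$ consist of $C$ and the new left vertices. For $|S|=m$, the set $S\cup C'$ has the same size as the new right side. A perfect matching between them uses exactly $t$ old edges, and any matching of $t$ old edges from $S\cup C$ extends to a perfect one. So $a(m,t)$ counts the sets that contain $C'$ and can be perfectly matched to the right side.

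Let $M$ be the transversal matroid of the new graph. If $C'$ is dependent, or if no matching covers the right side, then $a(m,t)=0$. Both conditions can be tested in polynomial time. Otherwise $a(m,t)$ is the number of bases of $M$ that contain $C'$.

To force $C'$, replace each $e\in E$ by $W$ twins with the same neighbours as $e$, and add $W-1$ right vertices adjacent to exactly these twins. A set that is perfectly matched to the enlarged right side must spend $W-1$ twins of each $e$ on these private vertices. Its elements in $C'$, together with those $e$ for which it contains all $W$ twins, therefore form a basis $B$ of $M$. Conversely, each basis $B$ arises from $W^{|E\setminus B|}$ such sets. In particular, some matching covers the enlarged right side.

If $B$ misses $j$ elements of $C'$, then $|B\cap E|=m+j$. In the notation of Lemma~\ref{lem:force}, the final matroid thus has $W^{|E|-m}\sum_jb_jW^{-j}$ bases, where $b_0=a(m,t)$. A polynomially large $W$ gives the required accuracy.
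\end{proof}

\section{Concluding remarks}

We have shown that approximating the number of bases of a binary or transversal matroid, even very crudely, is at least as hard as estimating the acceptance probability of an arbitrary formula. Any theorem deriving FPTASes from optimal mixing and self-reducibility alone would therefore prove circuit lower bounds. Several questions remain.

\begin{itemize}
\item Our results do not cover the permanent or the ferromagnetic Ising model. The proof of Theorem~\ref{thm:transversal} depends on counting a matchable set once, however many matchings it has. Nor do they cover forests or network reliability, where the matroid is graphic. Is there a similar barrier for these problems?

\item We prove hardness for span programs, and not for general circuits. By Remark~\ref{rem:complete}, span programs are exactly what a reduction through $\Reliability$ can reach. Does $\Bases$ for all binary matrices reduce to $\Accept$ for span programs, or is it hard for all of $\mathbf{BPP}$?

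\item The permanent has recently been approximated within a factor $(1+\eps)^n$, and even $2^{o(n)}$, in deterministic polynomial time \cite{DJ26,KLM26}. Neither our theorems nor the bound of \cite{ABF94} stand in the way of a factor $(1+\eps)^n$ for matroid bases.
\end{itemize}

\end{document}
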